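\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\F}{\mathsf F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\curr}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Boundary rectifiability without a mass bound]{Boundary rectifiability without a mass bound: Federer's criterion in every codimension}
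\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the boundary of an integer rectifiable $(k+1)$-current is integer rectifiable as soon as the lower density of its local flat norm is $\Hs^k$-integrable over the set where it exceeds a dimensional constant. The boundary is not assumed to be a measure, and the integral turns out to be exactly its mass. This strengthens the boundary rectifiability theorem. It also extends to arbitrary codimension and multiplicity the Hausdorff measure criteria of Federer and Lahti for sets of finite perimeter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The boundary rectifiability theorem of Federer and Fleming \cite{FF} states that, if an integer rectifiable current $S$ and its boundary both have finite mass, then $\partial S$ is integer rectifiable. Del Nin \cite{DN} has recently derived it from De Giorgi's blowup theorem. For subsets of $\R^n$, however, the $BV$ theory does not require knowing in advance that the boundary is a measure. By Federer's criterion \cite[4.5.11]{F}, a set has finite perimeter whenever its essential boundary has finite $\Hs^{n-1}$ measure. Answering a question of Chleb\'ik, Lahti \cite{L} showed that it is even enough to count the points where the \emph{lower} densities of the set and of its complement both exceed a dimensional constant.

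We prove a statement of this strength for currents of every dimension. Let $0\le k\le n-1$. For a $k$-current $T$ and an open set $O$ define the local flat norm
\[
\F(T,O):=\sup\{\langle T,\zeta\rangle:\ \zeta\in\mathcal D^k(O),\ \|d\zeta\|\le 1\},
\]
where $\|\cdot\|$ is the comass. The \emph{lower flat density} of $T$ at $x$ is
\begin{equation}\label{eq:density}
\vartheta(T,x):=\liminf_{r\to0}\frac{\F(T,B_r(x))}{\frac12\omega_{k+1}r^{k+1}} .
\end{equation}
The denominator is the volume of half a $(k+1)$-dimensional ball of radius $r$.

\begin{theorem}[Boundary rectifiability without a mass bound]\label{thm:main}
There is $\beta=\beta(n)\in(0,1]$ with the following property. Let $S$ be an integer rectifiable $(k+1)$-current with locally finite mass in an open set $\Omega\subseteq\R^n$, and let
\[
E:=\{x\in\Omega:\ \vartheta(\partial S,x)\ge\beta\}.
\]
Then, as an identity in $[0,\infty]$,
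\begin{equation}\label{eq:main}
\M(\partial S)=\int_E\vartheta(\partial S,x)\,d\Hs^k(x).
\end{equation}
If the integral is finite, then $\partial S$ is integer rectifiable. In that case, at $\Hs^k$-a.e.\ point of $\Omega$ the lower limit defining $\vartheta(\partial S,x)$ is a limit and equals the multiplicity of $\partial S$.
\end{theorem}

In particular, $\partial S=0$ as soon as $\Hs^k$-almost every point has \emph{some} sequence of radii tending to zero along which the ratio in \eqref{eq:density} is small. Since $\vartheta(\partial S,x)\le2\Theta^{k+1}_*(\|S\|,x)$, we also obtain:

\begin{corollary}[Federer--Lahti criterion]\label{cor:FL}
If in addition $\Theta_*^{k+1}(\|S\|,\cdot)$ is bounded, then $\partial S$ is integer rectifiable with finite mass if and only if $\Hs^k(E)<\infty$.
\end{corollary}

If $S=\curr{A}$ for a measurable set $A\subseteq\R^n$, then $\F(\partial S,B)=\min\{|B\cap A|,|B\setminus A|\}$ for every ball $B$, and Corollary \ref{cor:FL} is the Euclidean case of \cite[Theorem~1.1]{L}. That is the closest earlier result. Its proof rests on connectedness and on curves crossing the boundary, and we do not use it.

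In higher codimension, boundary rectifiability has been extended to other coefficient groups by Fleming \cite{Fl} and White \cite{W}, and to metric spaces by Ambrosio and Kirchheim \cite{AK}. Tasso \cite{Ta} has a recent rectifiability criterion that dispenses with flatness. All these results assume that the chain in question has finite mass. Ambrosio and Ghiraldin \cite{AG} allow infinite mass, but assume finite size, which bounds the number of points in the supports of the slices. We know of no earlier criterion in higher codimension in terms of pointwise densities.

Our proof uses the classical theorem and its version modulo $q$, so it is not an independent proof of them. We also note that Federer's criterion for sets holds with the integralgeometric measure in place of $\Hs^{n-1}$. We do not know whether Corollary \ref{cor:FL} does.

\subsection{Outline of the argument}
Suppose that $\Hs^k(E)<\infty$.
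\begin{enumerate}
\item We cover $E$ by small cubes with $\sum\ell(Q)^k$ bounded, and the remaining points by balls in which the flat norm of $\partial S$ is small and doubling.
\item In each ball the boundary has a \emph{real} filling of small mass. We replace it by an \emph{integer} filling whose support has small Hausdorff content (Lemma \ref{lem:integer}).
\item We remove the balls from the cover one at a time, from the smallest to the largest, without ever increasing $\sum\ell(Q)^k$ (Lemma \ref{lem:removal}). This shows that $S$ is a limit of integral currents whose boundaries have supports of bounded $\Hs^k$ measure.
\item It follows that $\partial S$ is rectifiable modulo every $q$. The cylindrical projection of \cite{DN} bounds the multiplicity modulo $q$ by $\vartheta$, and we let $q\to\infty$.
\end{enumerate}
The difficulty lies in (3). Since \eqref{eq:density} is a lower limit, neighbouring balls can have unrelated radii, and nothing is known at the intermediate scales. The number of scales involved is unbounded, so we cannot afford to lose a constant factor at each of them.

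Several tools are adapted from elsewhere. Averaging over translated grids comes from the deformation theorem \cite{FF,W2}. Deformations and isoperimetric inequalities for Hausdorff content appear in \cite{G,LLNR}. The differential inequality in Lemma \ref{lem:removal} is of the kind used for isoperimetric inequalities, as in \cite{We}. The selection of doubling balls is standard in non-homogeneous harmonic analysis \cite{To}.

\subsection{The role of the hypotheses}
Integer multiplicity is essential. Let $u$ be a continuous, compactly supported function on $\R^{k+1}\subseteq\R^n$ which is not in $BV$, and let $S=u\curr{\R^{k+1}}$. Then $\vartheta(\partial S,\cdot)$ vanishes identically, while $\M(\partial S)=\infty$. In the other direction, $\int\vartheta(T,x)\,d\Hs^k\le C\M(T)$ holds for every real cycle $T$, by Lemma \ref{lem:flat}(i) and the density theorem for measures. Thus the hypothesis of the classical theorem implies ours for elementary reasons.

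The weight $\vartheta$ cannot be dropped from \eqref{eq:main}. For $k\ge1$, take $(k+1)$-discs far apart from each other, with radii $j^{-2/k}$ and multiplicities $j$. Then $\Hs^k(E)<\infty$ and $\M(\partial S)=\infty$.

Finally, although the multiplicity is a posteriori an integer, one cannot in general take $\beta=1$. The solution of Kolyada's problem \cite{K} provides a set $A\subset\R$, neither null nor conull, with $\vartheta(\partial\curr A,\cdot)<0.54$ everywhere. We do not try to optimize $\beta$.

\section{Preliminaries on currents}

Our reference is \cite{F}. Unless they are said to be defined in $\Omega$, integer rectifiable and integral currents have finite mass and compact support in $\R^n$. A cycle is a current without boundary, and every $0$-current counts as a cycle. Balls are open. The letters $c,C$ denote positive constants depending only on $n$.

Every integer rectifiable $(k+1)$-current is a limit in mass of integral Lipschitz chains $S_0$ \cite[4.1.24, 4.1.28]{F}, and these satisfy $\Hs^{k+1}(\supp\partial S_0)=0$. We often use that a rectifiable $d$-current supported in the union of a closed set $U$ and an $\Hs^d$-null set is supported in $U$.

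An integral flat chain is a current $R+\partial R'$ with $R,R'$ integer rectifiable. Two such chains are \emph{congruent modulo $q$} if their difference can be written as $R+\partial R'+qQ$, where $Q$ is an integral flat chain and $R,R'$ are integer rectifiable with arbitrarily small mass, all in a fixed compact set. We need the following two facts, which are in \cite[4.2.16]{F} and \cite[4.2.26]{F} respectively. The second is also recalled in \cite[Section~3]{MS}.

\begin{theorem}[Classical boundary rectifiability]\label{thm:classical}
Let $S$ be integer rectifiable.
\begin{enumerate}
\item[(i)] If $\M(\partial S)<\infty$, then $\partial S$ is integer rectifiable.
\item[(ii)] Let $q\ge2$. Suppose that $S$ is the limit in mass of integral currents $S_j$ supported in a fixed ball, and that the $\partial S_j$ are congruent modulo $q$ to integer rectifiable currents with equibounded masses. Then $\partial S$ is congruent modulo $q$ to an integer rectifiable current with multiplicity at most $q/2$.
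\end{enumerate}
\end{theorem}

\subsection{The local flat norm}
The quantity $\F(T,O)$ is subadditive in $T$. In $O$ it is monotone, and superadditive on disjoint sets. If $\partial Z=T$ in $O$, then $\F(T,O)\le\|Z\|(O)$. Conversely, if $\F(T,O)<\infty$, the Hahn--Banach theorem gives a real current $Z$, concentrated on $O$, with $\partial Z=T$ in $O$ and $\M(Z)=\F(T,O)$. Since $\F(T,B_r(x))$ is lower semicontinuous in $x$ and monotone in $r$, the function $\vartheta(T,\cdot)$ is Borel.

\begin{lemma}[Two upper bounds]\label{lem:flat}
\leavevmode
\begin{enumerate}
\item[(i)] If a $k$-current $T$ has finite mass and no boundary in a ball $B$ of radius $r$, then $\F(T,B)\le Cr\|T\|(B)$.
\item[(ii)] Let $S$ be an integer rectifiable $(k+1)$-current and $\eta>0$. There is $r_0>0$ such that $\sum_i\F(\partial S,B_i)\le\eta$ for all disjoint balls $B_i$ with radii at most $r_0$.
\end{enumerate}
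\end{lemma}

\begin{proof}
(i) Let $\zeta\in\mathcal D^k(B)$ with $\|d\zeta\|\le1$. For $y\in B$ and $s\ge1$ put $\mu_s(z)=y+s(z-y)$. The form $\mu_s^*\zeta$ is supported in $B\cap B_{2r/s}(y)$, and Cartan's formula gives
\[
\Big|\frac d{ds}\langle T,\mu_s^*\zeta\rangle\Big|\le 2rs^{k-1}\|T\|(B\cap B_{2r/s}(y)).
\]
The average of $\|T\|(B\cap B_{2r/s}(y))$ over $y\in B$ is at most $(2/s)^n\|T\|(B)$. As $k<n$, the average of $\langle T,\mu_s^*\zeta\rangle$ tends to $0$ when $s\to\infty$. Integrating over $s\in(1,\infty)$ proves the claim.

(ii) Take a Lipschitz chain $S_0$ with $\M(S-S_0)\le\eta/2$. If $B_i$ misses $\supp\partial S_0$, then $\F(\partial S,B_i)\le\|S-S_0\|(B_i)$. For the other balls we use $\F(\partial S,B_i)\le\|S\|(B_i)$. They lie in the $2r_0$-neighbourhood of the compact $\|S\|$-null set $\supp\partial S_0$, so they contribute at most $\eta/2$ if $r_0$ is small.
\end{proof}

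\subsection{Grid maps}
A \emph{dyadic number} is an integer power of $2$. Dyadic cubes are closed, and $\ell(Q)$ is the side of $Q$. A \emph{$w$-cube} is a dyadic cube of side $w$, and a \emph{$w$-set} is a union of $w$-cubes. A $w$-set is closed, and is a $w'$-set for every dyadic $w'\le w$. By a \emph{family} we mean a finite family $\cX$ of dyadic cubes. Its \emph{$d$-cost} is
\[
|\cX|_d:=\sum_{Q\in\cX}\ell(Q)^d .
\]
In inclusions between subsets of $\R^n$, a family stands for the union of its members.

Let $w$ be dyadic and $0<\xi<w/4$. Fix a smooth nondecreasing $\phi:\R\to\R$ with $\phi(t+w)=\phi(t)+w$ and $\phi=0$ on $[\xi-w,-\xi]$. For $a\in(w/4,3w/4)^n$ we call
\[
\Phi(x):=\big(\phi(x_1-a_1),\dots,\phi(x_n-a_n)\big)
\]
a \emph{grid map of mesh $w$}. Let $HZ$ be the current swept out by $Z$ under the affine homotopy from $\Phi$ to the identity, so that
\[
Z-\Phi_*Z=\partial HZ+H\partial Z .
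\]
We write $\mathbb E$ for the average over $a$. Grid maps have the following properties.

\begin{enumerate}
\item[(G1)] The segment $[x,\Phi(x)]$ lies in every $w$-set containing $x$.

\item[(G2)] For a dyadic cube $Q$ with $\ell(Q)\le w$, let $J(Q)$ be the number of indices $i$ such that $Q$ meets $\{x_i\in a_i+w\Z\}$. These $n$ events are independent, each with probability at most $2\ell(Q)/w$. Hence, for a family $\cX$ of such cubes,
\[
\sigma_d(\cX):=\sum_{Q\in\cX}\ell(Q)^d\Big(\frac w{\ell(Q)}\Big)^{J(Q)}
\qquad\text{satisfies}\qquad \mathbb E\,\sigma_d(\cX)\le3^n|\cX|_d .
\]
Each cube with $J(Q)\ge d$ contributes at least $w^d$ to $\sigma_d(\cX)$.

\item[(G3)] Given such a family, for all $a$ outside a set whose measure tends to $0$ with $\xi$, the other $n-J(Q)$ components of $\Phi$ are constant on each $Q\in\cX$, with values in $w\Z$. Then $\Phi(Q)$ lies in a $J(Q)$-dimensional face of a $w$-cube.

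\item[(G4)] Let $\Psi=\mathrm{id}+\chi\,(\Phi-\mathrm{id})$ with $\chi$ smooth, $0\le\chi\le1$ and $|\nabla\chi|\le C/w$. For every compactly supported current $Z$ of finite mass,
\[
\mathbb E\,\M(\Phi_*Z)+\mathbb E\,\M(\Psi_*Z)\le C\M(Z),\qquad \mathbb E\,\M(HZ)\le Cw\M(Z).
\]
Indeed, the minors of $D\Phi$ and $D\Psi$ are bounded by $C\prod_i(1+\phi'(x_i-a_i))$, whose average is at most $3^nC$. The relevant minors of the homotopy carry an extra factor $w$.
\end{enumerate}
By Markov's inequality, for small $\xi$ we can choose $a$ so that (G3) holds together with any bounded number of the estimates in (G2) and (G4), with larger constants and without the average. Whenever we choose a grid map, we require (G3) for the families involved.

\section{Fillings of small cost}

\subsection{A relative isoperimetric inequality}

\begin{lemma}[Relative filling]\label{lem:relative}
Let $1\le d\le n-1$, let $U$ be a $w$-set, and let $\cY$ be a family with $|\cY|_d\le4^{-n}w^d$. Let $R$ be an integral $d$-current with $\supp R\subseteq U\cup\cY$ and $\supp\partial R\subseteq U$. Then there are an integral $(d+1)$-current $G$ and a family $\cY'$ such that
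\[
\supp(R-\partial G)\subseteq U,\qquad \supp G\subseteq U\cup\cY',\qquad |\cY'|_{d+1}\le Cw|\cY|_d .
\]
Each cube of $\cY'$ lies in a $w$-cube that contains a member of $\cY$.
\end{lemma}

\begin{proof}
All cubes of $\cY$ have side less than $w$. Choose a grid map of mesh $w$ with
\[
\sigma_d(\cY)\le(7/2)^n|\cY|_d<w^d .
\]
Then $J(Q)<d$ for all $Q\in\cY$, so $\Phi(\cY)$ is $\Hs^d$-null. By (G1), both $\Phi_*R$ and $H\partial R$ are supported in $U$. Hence $G:=HR$ has the first property.

The support of $G$ lies in the union of $U$ and the tracks of the cubes $Q\in\cY$ under the homotopy. Write $\ell=\ell(Q)$. During a time interval of length $\ell/w$, the $n-J(Q)$ coordinates from (G3) vary by at most $2\ell$ on the track of $Q$. The whole track is therefore covered by $C(w/\ell)^{J(Q)+1}$ dyadic cubes of side $\ell$, inside the $w$-cube containing $Q$. These cubes form a family $\cY'$ with $|\cY'|_{d+1}\le Cw\sigma_d(\cY)$.
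\end{proof}

\subsection{From real to integer fillings}
The flat norm $\F$ only provides fillings with real coefficients. The next lemma produces an integer filling. It controls the cost of the support and makes no claim about the mass.

\begin{lemma}[Integer filling]\label{lem:integer}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $T$ be an integral $k$-cycle with $\Hs^{k+1}(\supp T)=0$, and suppose that
\[
\F(T,B_{2s}(x))\le m,\qquad 0<m\le\delta_0s^{k+1}.
\]
Then there are an integral $(k+1)$-current $G$ and a family $\cG$ with
\[
\partial G=T\ \text{ in }B_s(x),\qquad \supp G\subseteq\cG\subseteq B_{2s}(x),\qquad |\cG|_{k+1}\le Cm .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Whitney decomposition.}
We may assume $T\ne0$. Let $Z$ be a real current, concentrated on $B_{2s}(x)$, with $\partial Z=T$ in $B_{2s}(x)$ and $\M(Z)\le m$. Cover $\supp T$ by finitely many balls $B_{s_i}(y_i)$ with $\sum s_i^{k+1}\le m$. Let $\lambda$ be the sum of $\|Z\|$ and of the point masses $s_i^{k+1}$ at $y_i$. For a constant $\delta=\delta(n)\in(0,1)$ to be chosen, put
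\[
O:=\{y:\ \lambda(B_t(y))>\delta t^{k+1}\text{ for some }t>0\}.
\]
This set is open and bounded, and it contains $\supp T$. By Vitali's covering lemma,
\begin{equation}\label{eq:content}
\text{every compact subset of $O$ is covered by a family of $(k+1)$-cost at most $Cm/\delta$.}
\end{equation}
Once $\delta$ is fixed, we take $\delta_0$ so small that the cubes of these families, and all cubes contained in $O$, have diameter less than $s/10$.

Consider the Whitney decomposition of $O$ \cite[Chapter~VI]{St}. Its cubes are dyadic and satisfy $\diam Q\le\dist(Q,\R^n\setminus O)\le4\diam Q$, and touching cubes have sides within a factor $4$. Using a ball centred outside $O$ we get
\begin{equation}\label{eq:whitney}
\|Z\|(P)\le\Lambda\,\ell(P)^{k+1}\qquad\text{for every Whitney cube }P,
\end{equation}
with $\Lambda=C\delta$.

Let $Q^*$ be the open cube concentric with $Q$ of side $\frac{17}{16}\ell(Q)$, and let $Q^{**}\subset O$ be the closed one of side $\frac98\ell(Q)$. If $P^{**}$ meets $Q^{**}$, then $P$ and $Q$ touch. Let $\cW$ be the finite set of Whitney cubes that meet both $\supp T$ and $B_s(x)$. Split $\cW$ into at most $N=N(n)$ classes, in each of which the cubes $Q^{**}$ are disjoint.

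\emph{Step 2: deformation.}
To each $Q\in\cW$ we shall attach a map $\Psi_Q=\mathrm{id}+\chi_Q(\Phi_Q-\mathrm{id})$ as in (G4). Here $\Phi_Q$ has mesh $w_Q=2^{-8}\ell(Q)$, and $\chi_Q$ equals $1$ on $Q^*$ and is supported in the interior of $Q^{**}$. Such a map sends each of the following sets into itself: the cube $Q^{**}$, every Whitney cube $P$, and every set $\R^n\setminus P^*$. Indeed, when $P$ touches $Q$ these are all $w_Q$-sets, and otherwise $P^{**}$ misses $Q^{**}$.

We treat the classes in turn, each time replacing $T$ and $Z$ by their pushforwards under the maps of the class. This preserves the conditions $\partial Z=T$ in $B_{2s}(x)$ and $\Hs^{k+1}(\supp T)=0$. At each stage $\supp T$ can be covered by a family of arbitrarily small $(k+1)$-cost. So by (G2)--(G4) we can choose $\Phi_Q$ that maps $\supp T$ into the $k$-skeleton of the $w_Q$-grid and satisfies
\[
\M\big((\Psi_Q)_*(Z\res Q^{**})\big)\le C\|Z\|(Q^{**}).
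\]
Each class multiplies the constant $\Lambda$ in \eqref{eq:whitney} by at most $C$. Thus $\Lambda\le C^{N+1}\delta$ throughout.

Just after $Q$ has been treated, $T$ is an integral cycle whose support inside $Q^*$ lies in the $k$-skeleton. By the constancy theorem it has a constant integer multiplicity on each open $k$-face contained in $Q^*$. If one of these multiplicities were nonzero, testing in the ball of radius $w_Q/2$ about the centre of that face would give
\[
c\,w_Q^{k+1}\le\F(T,Q^*)\le\|Z\|(Q^*)\le C\Lambda\,\ell(Q)^{k+1}.
\]
We fix $\delta$ so small that this is impossible. Then $T$ vanishes in $Q^*$, and the later maps preserve this fact.

\emph{Step 3: conclusion.}
The final cycle $T'$ is supported in the Whitney cubes that meet the support of the original $T$, and it vanishes in $Q^*$ for every $Q\in\cW$. Hence $T'=0$ in $B_s(x)$. Adding up the affine homotopies, we get an integral current $G$ with $\partial G=T-T'$, supported in the compact set $\bigcup_{Q\in\cW}Q^{**}\subset O$. Cover this set as in \eqref{eq:content} and discard the cubes that miss it. The remaining cubes form the family $\cG$.
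\end{proof}

\section{Removing the balls of small flat norm}

Given an integral $k$-cycle $T$, a closed set $U$ and families $\cX,\cA$, we say that $(U,\cX,\cA)$ is \emph{admissible} for $T$ if there is an integral $(k+1)$-current $W$ with
\begin{equation}\label{eq:admissible}
\supp(T-\partial W)\subseteq U\cup\cX,\qquad \supp W\subseteq U\cup\cX\cup\cA .
\end{equation}
We want to shrink $U$ while keeping $|\cX|_k$ bounded and $|\cA|_{k+1}$ small.

\subsection{Removing one ball}

\begin{lemma}[Removal without loss]\label{lem:removal}
For every $\kappa\in(0,1)$ there is $\alpha_0=\alpha_0(n,\kappa)>0$ with the following property. Let $r$ be dyadic, $\rho=4\sqrt n\,r$, let $U$ be an $r$-set and let $K\subseteq\overline B_\rho(x)$ be closed. Suppose that:
\begin{enumerate}
\item[(a)] $(U\cup K,\cX,\cA)$ is admissible for $T$;
\item[(b)] there is an integral current $G$ with $\supp G\subseteq\cA$ and $\partial G=T$ in $B_{4\rho}(x)$;
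\item[(c)] the cubes of $\cA$ meeting $B_{4\rho}(x)$ have $(k+1)$-cost at most $\alpha r^{k+1}$, where $0<\alpha\le\alpha_0$.
\end{enumerate}
Then there is an admissible triple $(U,\cX',\cA\cup\cA')$ with
\[
|\cX'|_k\le|\cX|_k,\qquad |\cA'|_{k+1}\le\kappa\alpha r^{k+1}.
\]
The cubes of $\cA'$, and those of $\cX'$ that are not members of $\cX$, have side at most $r$ and lie in $B_{4\rho}(x)$.
\end{lemma}

\begin{proof}
By scaling we assume $r=1$, and we write $B_t=B_t(x)$. We use a small constant $\gamma=\gamma(n)<1$ and a small dyadic $w=w(n,\kappa)\le1$. The constant $\alpha_0<1/2$ is chosen after them. Call a cube of $\cX$ \emph{small} if its side is less than $w$. The union $U'$ of $U$ and of the other cubes of $\cX$ is a $w$-set.

Let $m(t)$ be the $k$-cost of the small cubes contained in $B_t$. Let $\cX_t$ be the family of small cubes meeting $\partial B_t$, and $\cA_t$ the family of cubes of $\cA$ meeting $\partial B_t$. By (c) we have $\int_{2\rho}^{3\rho}|\cA_t|_k\,dt\le\sqrt n\,\alpha$, so
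\begin{equation}\label{eq:At}
|\cA_t|_k\le2\alpha\quad\text{for all $t\in(2\rho,3\rho)$ outside a set of measure at most $\rho/8$.}
\end{equation}

\emph{Step 1: cutting along a sphere.}
Let $W$ be given by (a) and put $Z=W-G$. Call $t\in(2\rho,3\rho)$ \emph{regular} if $Z\res B_t$ is integral, which is true for almost every $t$. For regular $t$ define
\[
R:=\partial(Z\res B_t)-(\partial Z)\res B_t,\qquad W_1:=W-Z\res B_t .
\]
Since $\partial Z=\partial W-T$ in $B_{4\rho}$, we have
\begin{equation}\label{eq:cut}
W_1=W\res(\R^n\setminus B_t)+G\res B_t,\qquad T-\partial W_1=(T-\partial W)\res(\R^n\setminus B_t)+R .
\end{equation}
The slice $R$ is supported in $\partial B_t\cap\supp Z$, and $\partial R$ is supported in $\partial B_t\cap\supp\partial Z$. Therefore
\begin{equation}\label{eq:slice}
\supp R\subseteq U'\cup\cX_t\cup\cA_t,\qquad\supp\partial R\subseteq U'\cup\cX_t .
\end{equation}
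Neither $K$ nor the small cubes contained in $B_t$ are needed to cover the supports in \eqref{eq:cut}. Deleting those cubes from $\cX$ saves the amount $m(t)$, which we can spend on $R$.

If $|\cA_t|_k\le m(t)$ for some regular $t$, we replace the deleted cubes by $\cA_t$ and take $\cA'=\emptyset$. The lemma then holds, with $W_1$ in place of $W$. For $k=0$ this always happens, because \eqref{eq:At} gives a regular $t$ with $\cA_t=\emptyset$. From now on we assume that $k\ge1$ and that $m(t)<|\cA_t|_k$ for every regular $t$.

\emph{Step 2: choice of the radius.}
By \eqref{eq:At} and the monotonicity of $m$ we have $m(11\rho/4)\le2\alpha$. Put
\[
g(t):=\int_0^t|\cX_s|_{k-1}\,ds .
\]
Small cubes have diameter less than $\rho/4$, so $g(5\rho/2)\le\sqrt n\,m(11\rho/4)\le2\sqrt n\,\alpha$.

At almost every $t$ for which $|\cX_t|_{k-1}>\gamma g(t)^{1-1/k}$ we have $(g^{1/k})'(t)>\gamma/k$. (If $k=1$, we read $g^0=1$.) The set of such $t<5\rho/2$ has measure at most $k\gamma^{-1}(2\sqrt n\,\alpha)^{1/k}$, which is less than $\rho/4$ if $\alpha_0$ is small. We can therefore fix a regular $t\in(2\rho,5\rho/2)$ with
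\begin{equation}\label{eq:radius}
m(t)\le|\cA_t|_k\le2\alpha,\qquad|\cX_t|_{k-1}\le\gamma g(t)^{1-1/k}.
\end{equation}

\emph{Step 3: closing up the slice.}
We claim that $|\cX_t|_k\le m(t)$, and that there are an integral $k$-current $G_1$ and a family $\cY$ with
\begin{equation}\label{eq:G1}
\supp\partial(R-G_1)\subseteq U',\qquad\supp G_1\subseteq U'\cup\cY,\qquad|\cY|_k\le m(t).
\end{equation}
If $\cX_t$ is empty, take $G_1=0$ and $\cY=\emptyset$. Otherwise \eqref{eq:radius} forces $k\ge2$ and $g(t)>0$. It also shows that the cubes of $\cX_t$ have side at most $g(t)^{1/k}$, so that $|\cX_t|_k\le\gamma g(t)$. Every small cube meeting $B_t$ either is contained in $B_t$ or belongs to $\cX_t$. Hence
\[
g(t)\le\sqrt n\,\big(m(t)+|\cX_t|_k\big).
\]
For $\gamma\le1/(2\sqrt n)$ we deduce $g(t)\le2\sqrt n\,m(t)$ and $|\cX_t|_k\le m(t)$.

Let $w_1$ be dyadic with $g(t)^{1/k}\le w_1<2g(t)^{1/k}$. If $\alpha_0$ is small, then $w_1\le w$, so $U'$ is a $w_1$-set. For $\gamma\le4^{-n}$ we can apply Lemma \ref{lem:relative} to the cycle $\partial R$, with $d=k-1$, the mesh $w_1$ and the family $\cX_t$. We obtain $G_1$ and $\cY$ with the two support properties in \eqref{eq:G1} and
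\[
|\cY|_k\le Cw_1|\cX_t|_{k-1}\le C\gamma g(t)\le C\gamma m(t).
\]
Taking $\gamma$ small proves the claim.

\emph{Step 4: filling the closed slice.}
The current $R-G_1$ has boundary in $U'$. It is supported in the union of $U'$ and of the family $\cX_t\cup\cA_t\cup\cY$, whose $k$-cost is at most $6\alpha$. If $6\alpha_0\le4^{-n}w^k$, Lemma \ref{lem:relative} with $d=k$ and mesh $w$ gives $G_2$ and $\cA'$ such that
\[
\supp(R-G_1-\partial G_2)\subseteq U',\qquad\supp G_2\subseteq U'\cup\cA',\qquad|\cA'|_{k+1}\le Cw\alpha .
\]
We choose $w$ with $Cw\le\kappa$. Let $\cX'$ be obtained from $\cX$ by deleting the small cubes contained in $B_t$ and adding $\cY$. Then $|\cX'|_k\le|\cX|_k$. By \eqref{eq:cut},
\[
T-\partial(W_1+G_2)=(T-\partial W)\res(\R^n\setminus B_t)+G_1+(R-G_1-\partial G_2)
\]
is supported in $U\cup\cX'$, while $W_1+G_2$ is supported in $U\cup\cX'\cup\cA\cup\cA'$. Finally, all new cubes lie in $w$-cubes meeting $\partial B_t$, and hence in $B_{4\rho}$.
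\end{proof}

\subsection{Approximation by boundaries of bounded size}
The next proposition fixes the constant $\beta$ of Theorem \ref{thm:main}.

\begin{proposition}[Size bound]\label{prop:size}
There is $\beta=\beta(n)\in(0,1]$ with the following property. Let $S$ be an integer rectifiable $(k+1)$-current, let $D$ be an open cube whose vertices have dyadic rational coordinates and whose sides are parallel to the axes, and suppose that
\[
h:=\Hs^k\big(\{x\in\overline D:\ \vartheta(\partial S,x)\ge\beta\}\big)<\infty .
\]
Then for every $\eps>0$ there is an integral current $S'$ with
\[
\M(S-S')\le C\eps,\qquad\Hs^k(D\cap\supp\partial S')\le C(h+1).
\]
\end{proposition}

\begin{proof}
Fix an integral current $S_1$ with $\M(S-S_1)\le\eps$. Fix a dyadic $w$ such that $w\M(\partial S_1)\le\eps$ and $\R^n\setminus D$ is a $w$-set. Let $0<\eta<\min\{\beta,w\}$, to be taken small at the end. The set function
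\[
F(O):=\F(\partial S,O)+\eta|O|
\]
is monotone and superadditive. Let $L$ be the least power of $2$ with $L\ge52\sqrt n$.

\emph{Step 1: the cover.}
Suppose that $\vartheta(\partial S,x)<\beta$. We claim that there are arbitrarily small dyadic $r$ with
\begin{equation}\label{eq:good}
F(B_{Lr}(x))\le C\beta r^{k+1},\qquad F(B_{Lr}(x))\le L^{n+1}F(B_r(x)).
\end{equation}
The first inequality holds for arbitrarily small dyadic $r$ by the definition of $\vartheta$. If the second fails for such an $r$, then the first holds for $r/L$ with the same constant. This cannot go on forever, because $F(B_r(x))\ge\eta\omega_nr^n$. The claim follows.

To each such $x\in\overline D$ we assign a ball $B_r(x)$ satisfying \eqref{eq:good}, with $r\le\min\{\eta,r_0\}$ and $r_0$ as in Lemma \ref{lem:flat}(ii). We cover the rest of $\overline D$ by countably many open sets, each the interior of a block of $3^n$ equal dyadic cubes of side at most $\eta$, with total $k$-cost at most $C(h+1)$.

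Pass to a finite subcover of $\overline D$ and apply the finite Vitali lemma to its balls. We obtain a family $\cX_0$ with $|\cX_0|_k\le C(h+1)$, and disjoint balls $B_i=B_{r_i}(x_i)$ satisfying \eqref{eq:good}, such that
\[
r_1\le\dots\le r_N,\qquad \overline D\subseteq\cX_0\cup\bigcup_iB_{3r_i}(x_i).
\]
Put $\rho_i=4\sqrt n\,r_i$ and $b_i=F(B_i)>0$. Then
\begin{equation}\label{eq:bi}
b_i\le C\beta r_i^{k+1},\qquad\sum_ib_i\le\eta\big(1+|D+B_1(0)|\big).
\end{equation}
Let $K_i\subseteq\overline B_{\rho_i}(x_i)$ be the union of the $r_i$-cubes meeting $B_{3r_i}(x_i)$, and set
\[
U_l:=(\R^n\setminus D)\cup\bigcup_{i>l}K_i,\qquad0\le l\le N .
\]
For $l\ge1$ this is an $r_l$-set.

Choose a Lipschitz chain $S_0$ with $\M(S-S_0)\le\min\{\eps,b_1,\dots,b_N\}$ and put $T=\partial S_0$. By \eqref{eq:good},
\[
\F(T,B_{8\rho_i}(x_i))\le(L^{n+1}+1)b_i .
\]
If $\beta$ is small, Lemma \ref{lem:integer} gives integral currents $G_i$ and families $\cG_i$ with
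\[
\partial G_i=T\ \text{ in }B_{4\rho_i}(x_i),\qquad\supp G_i\subseteq\cG_i\subseteq B_{8\rho_i}(x_i),\qquad|\cG_i|_{k+1}\le C_1b_i ,
\]
where $C_1=C_1(n)$.

\emph{Step 2: induction from small to large balls.}
For $l=0,\dots,N$ we construct triples $(U_l,\cX_l,\cA_l)$, admissible for $T$, such that the cubes of $\cX_l$ have side at most $\eta$ and
\[
|\cX_l|_k\le|\cX_0|_k,\qquad\cA_l=\bigcup_{i\le l}(\cG_i\cup\cA_i'),\qquad\cA_i'\subseteq B_{4\rho_i}(x_i),\qquad|\cA_i'|_{k+1}\le b_i .
\]
For $l=0$ we take $W=0$ in \eqref{eq:admissible}, since $U_0\cup\cX_0=\R^n$.

Suppose the triple with index $l-1$ has been found. Then $(U_l\cup K_l,\cX_{l-1},\cA_{l-1}\cup\cG_l)$ is admissible. If a cube of $\cG_i$ with $i\le l$, or of $\cA_i'$ with $i<l$, meets $B_{4\rho_l}(x_l)$, then
\[
B_i\subseteq B_{13\rho_l}(x_l)\subseteq B_{Lr_l}(x_l),
\]
because $r_i\le r_l$. The balls $B_i$ are disjoint and $F$ is superadditive. So, by \eqref{eq:good}, the total $(k+1)$-cost of such cubes is at most
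\[
(C_1+1)\sum_{B_i\subseteq B_{Lr_l}(x_l)}b_i\le(C_1+1)F(B_{Lr_l}(x_l))\le C_2b_l,\qquad C_2:=(C_1+1)L^{n+1}.
\]
We apply Lemma \ref{lem:removal} with $\kappa=1/C_2$ and $\alpha r_l^{k+1}=C_2b_l$. By \eqref{eq:bi}, the condition $\alpha\le\alpha_0(n,\kappa)$ holds if $\beta$ is small, depending only on $n$. The lemma provides $\cX_l$ and $\cA_l'$, with $|\cA_l'|_{k+1}\le\kappa C_2b_l=b_l$. This closes the induction.

\emph{Step 3: projection onto the grid.}
Write $\cX=\cX_N$ and $\cA=\cA_N$, and let $W$ satisfy \eqref{eq:admissible} with $U=\R^n\setminus D$. We have
\[
|\cX|_k\le C(h+1),\qquad|\cX\cup\cA|_{k+1}\le C\eta(h+1)+C\sum_ib_i .
\]
By \eqref{eq:bi}, the last expression tends to $0$ with $\eta$. So for small $\eta$ all these cubes have side less than $w$, and there is a grid map $\Phi$ of mesh $w$ with
\[
\sigma_k(\cX)\le C(h+1),\qquad\sigma_{k+1}(\cX\cup\cA)<w^{k+1},\qquad\M(\Phi_*(S_1-S_0))+\M(H\partial S_1)\le C\eps .
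\]
The second inequality shows that $\Phi$ maps $\cX\cup\cA$ into the $k$-skeleton. Hence $\Phi_*W=0$ in $D$, and
\[
D\cap\supp\Phi_*T=D\cap\supp\Phi_*(T-\partial W)\subseteq\Phi(\cX).
\]
Moreover
\[
\Hs^k(\Phi(\cX))\le w^k\,\#\{Q\in\cX:J(Q)=k\}\le\sigma_k(\cX)\le C(h+1).
\]
The integral current $S':=S_1-H\partial S_1-\Phi_*(S_1-S_0)$ has boundary $\Phi_*T$ and satisfies $\M(S-S')\le C\eps$.
\end{proof}

\section{Boundary rectifiability}

\subsection{Multiplicities modulo $q$}
Let $T$ be an integral flat $k$-chain in $\R^p$, and let $P$ be an oriented $(p-k)$-dimensional cube. Denote by $T*P$ the pushforward of $T\times\curr P$ under $(x,y)\mapsto x+y$. This is an integral flat chain of top dimension, that is, an integer-valued $L^1$ function. Up to sign, it is the convolution of $\Hs^{p-k}\res P$ with the component of $T$ along the unit $k$-vector orthogonal to $P$.

Suppose that $T$ is congruent modulo $q$ to an integer rectifiable current $R$. Products with $\curr P$ and pushforwards preserve congruences, so $T*P-R*P\in q\Z$ almost everywhere. Consequently, for every open set $O$,
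\begin{equation}\label{eq:convolution}
\int_O\dist(T*P,q\Z)\,dx\le\int_O|R*P|\,dx\le\Hs^{p-k}(P)\,\|R\|(O-P),
\end{equation}
where $O-P=\{x-y:x\in O,\ y\in P\}$.

We also recall the local structure of an integer rectifiable $k$-current $R$ with multiplicity $\theta$. For $\|R\|$-a.e.\ $x$ there are a linear $k$-plane $V$ and a suitably oriented $C^1$ graph
\[
\Gamma=\{x+y+\psi(y):\ y\in V,\ |y|\le s_0\},
\]
with $\psi$ valued in $V^\perp$, $|\psi|<1$, $\psi(0)=0$ and $D\psi(0)=0$, such that
\begin{equation}\label{eq:graph}
\big\|R-\theta(x)\curr\Gamma\big\|(B_r(x))=o(r^k)\qquad\text{as }r\to0 .
\end{equation}

\begin{lemma}[Lower bound for the flat density]\label{lem:lower}
Let $S$ be an integer rectifiable $(k+1)$-current. Suppose that $\partial S$ is congruent modulo $q$ to an integer rectifiable current $R$ with multiplicity $\theta$. Then
\[
\vartheta(\partial S,x)\ge\dist(\theta(x),q\Z)\qquad\text{for $\|R\|$-a.e.\ }x .
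\]
\end{lemma}

\begin{proof}
Let $x$ satisfy \eqref{eq:graph}. Identify $V$ with $\R^k$, and let $\pi_V$ be the orthogonal projection onto $V$. We use the cylindrical projection of \cite{DN},
\[
f(z):=\big(\pi_V(z-x),\dist(z-x,V)\big)\in\R^k\times[0,\infty).
\]
It is $1$-Lipschitz and satisfies $f^{-1}(B_r(0))=B_r(x)$. The current $f_*S$ is an integer-valued $L^1$ function $u(y,s)$ which vanishes for $s<0$. We claim that
\begin{equation}\label{eq:cylindrical}
\int_{B_r(0)}|u|\le\F(\partial S,B_r(x)).
\end{equation}
Take $\varphi\in C_c^\infty(B_r(0)\cap\{s>0\})$ with $|\varphi|\le1$, and put
\[
\zeta:=\Big(\int_s^\infty\varphi(y,s')\,ds'\Big)\,dy_1\wedge\dots\wedge dy_k .
\]
Near $s=0$ this form does not depend on $s$, so $f^*\zeta$ is smooth. Moreover $f^*\zeta$ has compact support in $B_r(x)$, and $\|df^*\zeta\|\le1$. Since $\langle\partial S,f^*\zeta\rangle=\pm\int u\varphi$, we get \eqref{eq:cylindrical}.

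Let $\Sigma=\{(y,s):|y|<s_0,\ |\psi(y)|<s<1\}$. Near the origin we have $f_*\curr\Gamma=\pm\partial\curr\Sigma$. With the same sign, put $v=u\mp\theta(x)\mathbf 1_\Sigma$, regarded as a $(k+1)$-current. Then $\partial v$ is congruent modulo $q$ to an integer rectifiable current $R'$ which near the origin equals $f_*(R-\theta(x)\curr\Gamma)$. By \eqref{eq:graph}, $\|R'\|(B_{2r}(0))=o(r^k)$.

Let $P$ be the segment from $0$ to $re_{k+1}$. Then $(\partial v)*P=\pm\big(v-v(\cdot-re_{k+1})\big)$. This equals $\pm v$ on $B_r(0)$, because $v$ vanishes for $s<0$. Thus \eqref{eq:convolution} gives
\[
\int_{B_r(0)}\dist(v,q\Z)=o(r^{k+1}).
\]
On $\Sigma$ we have $|u|\ge\dist(\theta(x),q\Z)-\dist(v,q\Z)$, and $|\Sigma\cap B_r(0)|=(\frac12\omega_{k+1}+o(1))r^{k+1}$. The lemma now follows from \eqref{eq:cylindrical}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\beta$ be given by Proposition \ref{prop:size}, and let $I$ be the integral in \eqref{eq:main}.

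\emph{Step 1: if $I<\infty$, then $\partial S$ has locally finite mass.}
Fix $x_0\in\Omega$ and a cube $D\ni x_0$ as in Proposition \ref{prop:size}, with $\overline D\subset\Omega$. Restricting $S$ to a compact neighbourhood of $\overline D$ does not change $\vartheta$ on $\overline D$, and $\Hs^k(E)\le I/\beta$. The proposition therefore gives integral currents $S_j$ such that, for the restricted current $S$,
\[
\M(S-S_j)\le2^{-j},\qquad\sup_j\Hs^k(D\cap\supp\partial S_j)<\infty .
\]
We have $\sum_j\M(S_{j+1}-S_j)<\infty$. By the slicing inequality, there is then a ball $B$ centred at $x_0$, with $\overline B\subset D$, such that all the $S_j\res B$ are integral and the slices $\partial(S_j\res B)-(\partial S_j)\res B$ have equibounded masses.

Fix $q\ge2$. Reducing the multiplicity of $(\partial S_j)\res B$ modulo $q$, we see that Theorem \ref{thm:classical}(ii) applies to $S\res B$. So $T:=\partial(S\res B)$ is congruent modulo $q$ to an integer rectifiable current $R_q$ with multiplicity $\theta_q\le q/2$. By Lemma \ref{lem:lower},
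\[
\beta\le1\le\theta_q(x)\le\vartheta(\partial S,x)\qquad\text{for $\|R_q\|$-a.e.\ }x\in B .
\]
Hence $\|R_q\|(B)\le I$, a bound independent of $q$.

Let $B'$ be a smaller concentric ball. Let $P$ be an $(n-k)$-dimensional coordinate cube centred at the origin, with side $s$ so small that $B'-P\subseteq B$. By \eqref{eq:convolution},
\[
\int_{B'}\dist(T*P,q\Z)\le s^{n-k}I .
\]
Letting $q\to\infty$, Fatou's lemma gives $\int_{B'}s^{k-n}|T*P|\le I$. As $s\to0$, the functions $s^{k-n}\,T*P$ converge as distributions, up to sign, to the component of $T$ orthogonal to $P$. Thus every component of $\partial S$ is a finite measure in $B'$.

\emph{Step 2: if $\partial S$ has locally finite mass, then all the conclusions hold.}
Applying Theorem \ref{thm:classical}(i) to the restrictions of $S$ to suitable balls, we find that $\partial S$ is integer rectifiable. Let $\theta$ be its multiplicity, extended by $0$. We claim that at $\Hs^k$-a.e.\ $x$ the ratio in \eqref{eq:density}, for $T=\partial S$, converges to $\theta(x)$. The claim is local, so we may assume that $S$ is integral with compact support.

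At $\Hs^k$-a.e.\ point where $\theta=0$ we have $\|\partial S\|(B_r(x))=o(r^k)$, and the claim follows from Lemma \ref{lem:flat}(i).

At $\Hs^k$-a.e.\ point where $\theta>0$, Lemma \ref{lem:lower} with $R=\partial S$ and $q$ large gives $\vartheta(\partial S,x)\ge\theta(x)$. For the upper bound, \eqref{eq:graph} and Lemma \ref{lem:flat}(i) give
\[
\F\big(\partial S-\theta(x)\curr\Gamma,B_r(x)\big)=o(r^{k+1}).
\]
If $e$ is a unit vector orthogonal to $V$, then near $x$ the graph $\Gamma$ bounds the $C^1$ surface $\Gamma+[0,1]e$. Hence
\[
\F(\curr\Gamma,B_r(x))\le\Hs^{k+1}\big(B_r(x)\cap(\Gamma+[0,1]e)\big)=\big(\tfrac12\omega_{k+1}+o(1)\big)r^{k+1},
\]
and the claim is proved. Since $\theta$ is integer-valued and $0<\beta\le1$, we conclude that
\[
I=\int_{\{\theta\ge1\}}\theta\,d\Hs^k=\M(\partial S).
\]

The two steps show that, if either side of \eqref{eq:main} is finite, then the two sides agree and the remaining assertions hold. Otherwise both sides are infinite. \qed

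\end{document}
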